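\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\parto}{(\omega)^\omega}
\newcommand{\open}[1]{({#1})^{\omega}}
\newcommand{\ceq}{\sqsubseteq}
\newcommand{\aceq}{\sqsubseteq^*}
\newcommand{\seg}{\preccurlyeq}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\subs}{\subseteq}
\newcommand{\bfL}{\mathbf L}
\newcommand{\V}{\mathbf V}
\newcommand{\bfN}{\mathbf N}
\newcommand{\BS}{\boldsymbol\Sigma}
\newcommand{\BD}{\boldsymbol\Delta}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cW}{\mathcal W}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZFC}{{\sf ZFC}}
\newcommand{\Hyp}{\operatorname{H}}
\newcommand{\dom}{\operatorname{dom}}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{fct}[thm]{Fact}
\newtheorem{obs}[thm]{Observation}
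\newtheorem{prop}[thm]{Proposition}
\renewcommand{\qedsymbol}{{\small\bf q.e.d.}}

\begin{document}
\title[The dual Ramsey property at the second level]{The dual Ramsey
property at the second level of the projective hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the conjecture of Halbeisen and L\"owe that all $\BS^1_2$ sets
are dual Ramsey if and only if all $\BD^1_2$ sets are, and give the
corresponding transcendence principle over $\bfL$. These statements
follow from $\mathfrak p>\aleph_1$ and fail in the Mathias model. In
particular, they are strictly stronger than their counterparts for the
classical Ramsey property.
\end{abstract}
\maketitle

\section{INTRODUCTION}

The axioms of \ZFC\ do not decide whether the sets at the second level
of the projective hierarchy are regular. For many regularity
properties, however, one can say exactly how far the universe has to be
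from $\bfL$ for them to hold. For the Ramsey property this was done by
Judah and Shelah \cite{JuSh}:

\begin{thm}\label{JS}
The following are equivalent:
\begin{enumerate}
\item All $\BS^1_2$ sets are Ramsey.
\item All $\BD^1_2$ sets are Ramsey.
\item For each real $a$, the reals $r$ which are Ramsey over
$\bfL[a][D_r]$ form a comeager set in the Ellentuck
topology.\footnote{Here $D_r=\{x:r\subs^*x\}$. The real $r$ is required
to induce an ultrafilter on this model and to be generic for Laver
forcing relative to that ultrafilter.}
\end{enumerate}
\end{thm}

Replacing infinite subsets of $\omega$ by infinite partitions of
$\omega$ leads to the {\bf dual Ramsey property} of Carlson and Simpson
\cite{CaSi}. Halbeisen showed that for $\BS^1_n$ sets it implies the
classical one, and asked for a characterization at the level $\BS^1_2$
\cite[\S7]{HaSym}. Halbeisen and L\"owe conjectured that
Theorem~\ref{JS} has a dual \cite[Conjecture 1.4]{HaLo}, and developed
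forcing and determinacy methods with this goal in mind. Their conjecture
is the equivalence of the first three clauses below.

\begin{thm}\label{main}
The following are equivalent:
\begin{enumerate}
\item All $\BS^1_2$ sets are dual Ramsey.
\item All $\BD^1_2$ sets are dual Ramsey.
\item For each real $a$, the partitions $R$ which are dual Ramsey over
$\bfL[a][D^R]$ form a comeager set in the dual Ellentuck topology.
\item For each real $a$, some partition is dual Ramsey over $\bfL[a]$.
\item All $\BS^1_2$ sets are completely dual Ramsey.
\end{enumerate}
\end{thm}

The phrase ``dual Ramsey over'' was left undefined in \cite{HaLo}, so
part of the problem is to give it a meaning. We take it to mean that
every Borel set coded in the model has a homogeneous partition obtained
by gluing finitely many blocks of $R$. One might prefer to ask that $R$
be generic for dual Mathias forcing relative to the ultrafilter it
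induces. Proposition~\ref{nogeneric} shows that with this reading (iii)
would be refutable in \ZFC.

\medskip

It remains to say when the clauses of Theorem~\ref{main} are true. They
hold if the dual shattering cardinal $\mathfrak H$ exceeds $\aleph_1$
(\emph{cf.}~\cite{HaSha} and \cite[\S5]{HaLo}). But Brendle
\cite{Br} proved that ${\sf MA}+\neg{\sf CH}$ is consistent with
$\mathfrak H=\aleph_1$, and \cite[\S5]{HaLo} leaves open whether
${\sf MA}+\neg{\sf CH}$ suffices. It does:

\begin{thm}\label{MA}
Every union of fewer than $\mathfrak p$ Borel sets is completely dual
Ramsey. Hence, if $\mathfrak p>\aleph_1$, then all $\BS^1_2$ sets are
completely dual Ramsey.
\end{thm}

For the classical property the weaker assumption
$\mathfrak h>\aleph_1$ is enough. Our last result shows that it is not
enough here, so that Theorems \ref{JS} and \ref{main} describe different
statements.

\begin{thm}\label{sep}
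In the extension of $\bfL$ by the countable support iteration of
Mathias forcing of length $\omega_2$, where $\mathfrak h=\aleph_2$ and
all $\BS^1_2$ sets are Ramsey, some $\BD^1_2$ set is not dual Ramsey.
\end{thm}

The closest earlier results are Spinas's theorem that
$\mathfrak H<\mathfrak h$ is consistent \cite{Sp}, and the theorem of
Unger and Yung \cite{UnYu} that the Ellentuck space does not weakly
project into the Carlson--Simpson space. Theorem~\ref{sep} implies the
former and provides a definable witness. In the Solovay model, by
contrast, the definable subsets of every topological Ramsey space with
countably many approximations are Ramsey \cite{Yu}.

Section~\ref{sec:def} collects the definitions. Theorem~\ref{main} is
proved in Section~\ref{sec:conj}. In Section~\ref{sec:laver} we
construct a $\sigma$-centered dual Laver forcing and derive
Theorem~\ref{MA}. Section~\ref{sec:mathias} analyses the ultrafilters
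which are diagonalized in the Mathias model and proves
Theorem~\ref{sep}.

\section{DEFINITIONS AND NOTATIONS}\label{sec:def}
\setcounter{subsection}{-1}

\subsection{Set-theoretic notation}

We work in \ZFC\ and follow \cite{Je} and \cite{Ke}. Pointclasses are
taken in the Polish space of infinite partitions. The coding of
partitions by reals in \cite{HaLo} is arithmetical, so nothing depends
on this choice.

\subsection{Partitions}

We number the blocks of a partition by increasing minima, and identify
the partition with the function sending a point to the number of its
block. The sequences arising in this way are called {\bf rigid}: every
occurrence of $n+1$ is preceded by an occurrence of $n$. Thus $\parto$
is the set of rigid surjections $\omega\to\omega$, and partitions of
natural numbers are finite rigid words. For such a word $s$, let $|s|$
be its number of blocks and let $s^*=s^\frown\langle|s|\rangle$. The
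symbol $\seg$ means ``is an initial segment of''.

We write $Y\ceq X$ if $Y$ is coarser than $X$, \emph{i.e.}, $Y=g\circ X$
for some $g\in\parto$. We write $s\ceq X$ if $s=h\circ(X\res\dom s)$ for
a finite rigid word $h$, whose length we take to be the number of blocks
of $X$ meeting $\dom s$.

Let $X^{(m)}$ be the result of gluing the blocks $0,\dots,m$ of $X$.
Then $Y\aceq X$ means that $Y^{(m)}\ceq X$ for some $m$. Equivalently,
all but finitely many blocks of $Y$ are unions of blocks of $X$.

Every $X\in\parto$ is in a unique way a concatenation $x_0x_1x_2\cdots$,
where the {\bf segment} $x_n$ begins with $n$ and has no letter above
$n$. We put $X[n]=x_0\cdots x_{n-1}$. A finite rigid word $t$ splits
into $|t|$ segments in the same manner.

\subsection{The dual Ellentuck topology}

For $s\ceq X$ and $h$ as above, the {\bf neighbourhood} $\open{s,X}$ is
\[
\{Y\in\parto:s\seg Y\ceq X\}=\{g\circ X:h\seg g\in\parto\}.
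\]
These sets generate the dual Ellentuck topology. The sets
$\open X=\open{\emptyset,X}$ are called {\bf cubes}. The words Borel,
analytic and continuous always refer to the Polish topology.

A set is {\bf homogeneous} for $A$ if it is contained in $A$ or disjoint
from $A$. The set $A$ is {\bf dual Ramsey} if it has a homogeneous cube.
It is {\bf completely dual Ramsey} if for every neighbourhood
$\open{s,X}$ there is $Y\in\open{s,X}$ such that $\open{s,Y}$ is
homogeneous for $A$.

\begin{fct}[\cite{CaSi}]\label{CS}
The completely dual Ramsey sets are exactly the sets with the Baire
property in the dual Ellentuck topology, and they include the analytic
sets. No neighbourhood is meager in this topology.
\end{fct}

\begin{fct}\label{almost}
\begin{enumerate}
\item If $Y\aceq X$, then for each $m$ there is $m'$ with
$Y^{(m')}\ceq X^{(m)}$. In particular, $\aceq$ is transitive.
\item Every countable $\aceq$-descending sequence has a lower bound.
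\item If $s\ceq X$ and $Y\aceq X$, then some $Z\in\open{s,X}$ satisfies
$Z\aceq Y\aceq Z$.
\end{enumerate}
\end{fct}

\begin{proof}
(i) All but finitely many blocks of $Y$ are unions of blocks of $X$ with
numbers above $m$.

(ii) We may assume that the sequence has length $\omega$ and, after
gluing, that $X_{n+1}\ceq X_n$. Choose a block $b_n$ of $X_n$ disjoint
from $\{0\}\cup b_0\cup\dots\cup b_{n-1}$. The $b_n$ and the complement
of their union form a lower bound.

(iii) Take $m$ such that $Y^{(m)}\ceq X$ and $\dom s$ lies in the first
block of $Y^{(m)}$. Split that block into unions of blocks of $X$ in
accordance with $s$.
\end{proof}

\subsection{Dual Ramsey partitions over a model}

A partition $R$ {\bf decides} a set $A$ if $\open{R^{(m)}}$ is
homogeneous for $A$ for some $m$. It is {\bf dual Ramsey over} an inner
model $\bfN$ if it decides every Borel set with a code in $\bfN$. Writing
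$B_c$ for the set with Borel code $c$, we put
\[
D^R=\{c:\exists m\ \open{R^{(m)}}\subs B_c\},\qquad
E^R=\{Y\in\parto:R\aceq Y\}.
\]
The model $\bfL[a][D^R]$ is constructed relative to the predicates $a$
and $D^R$, and its levels are denoted by $\bfL_\xi[a][D^R]$. Since
$Y\in E^R$ if and only if the codes of $\open Y$ lie in $D^R$, we have
$\bfL[a]\subs\bfL[a][E^R]\subs\bfL[a][D^R]$. Thus Theorem~\ref{main}
remains true with $E^R$ in place of $D^R$.

\begin{obs}\label{stable}
Suppose that $R$ decides all Borel sets coded in $\bfL_\xi[a][D^R]$ and
that $R'\aceq R$. Then $R'$ decides these sets in the same way, and
$\bfL_\eta[a][D^{R'}]=\bfL_\eta[a][D^R]$ for all $\eta\le\xi+1$.
\end{obs}

\begin{proof}
The first assertion follows from Fact~\ref{almost}(i). Hence the two
predicates agree on $\bfL_\xi[a][D^R]$, and the second follows by
induction on $\eta$.
\end{proof}

\section{THE CONJECTURE OF HALBEISEN AND L\"OWE}\label{sec:conj}

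We first remove the difference between the two versions of the dual
Ramsey property, a point left open in \cite[\S2.2]{HaLo}.

\begin{lm}\label{complete}
Let $\Gamma$ be a pointclass closed under continuous preimages. If all
sets in $\Gamma$ are dual Ramsey, then they are all completely dual
Ramsey.
\end{lm}

\begin{proof}
Let $A\in\Gamma$ and $s=h\circ(X\res\dom s)$. The formula
$\Phi(Y)=(h^\frown Y)\circ X$ defines a continuous map
$\parto\to\open{s,X}$. Let $\open Y$ be homogeneous for $\Phi^{-1}[A]$.
Each $Z\in\open{s,\Phi(Y)}$ has the form $g\circ\Phi(Y)$, where $g$ is
the identity on $|s|$, and therefore $Z=\Phi(g\circ Y)$. So
$\open{s,\Phi(Y)}$ is homogeneous for $A$.
\end{proof}

In particular, the determinacy theorem \cite[Corollary 6.8]{HaLo} holds
with ``completely dual Ramsey'' in its conclusion.

\begin{lm}\label{cont}
Let $F:\open X\to2^\omega$, and suppose that each of the sets
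$\{Y:F(Y)(n)=1\}$ is completely dual Ramsey. Then $F$ is continuous on
$\open{X'}$ for some $X'\ceq X$.
\end{lm}

\begin{proof}
Let $X_0=X$. Given $X_n$, let $t_n=X_n[n]^*$ and $\ell_n=\dom t_n$.
Suppose that $W\in\open{t_n,X_n}$, that $s$ is a coarsening of $t_n$
with domain $\ell_n$, and that $Y\in\open{s,W}$. Split the blocks of $Y$
which meet $\ell_n$ into unions of blocks of $W$, in accordance with
$t_n$. This gives $W'\in\open{t_n,W}$ with $\open{s,W'}=\open{s,Y}$.

By applying this once for each $s$, we find $X_{n+1}\in\open{t_n,X_n}$
such that $F(\cdot)(n)$ is constant on each $\open{s,X_{n+1}}$. The
union $X'$ of the $t_n$ is an infinite partition coarser than every
$X_n$. For $Y\ceq X'$, the value $F(Y)(n)$ depends only on
$Y\res\ell_n$.
\end{proof}

Combining uniformization with continuity on a large set is a familiar
device in this area; \emph{cf.}~\cite{BrLo} and \cite{Ik}. It is
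especially effective here because a partition is at the same time a
point and the code of a cube.

Say that $n\ge2$ is {\bf uniformizing} if every $\BS^1_n$ relation can
be uniformized by a function with $\BS^1_n$ graph. By Kond\^o's theorem
$2$ is uniformizing, and under ${\rm Det}(\BD^1_{2k})$ so is $2k+2$
\cite[6C]{Mo}.

\begin{lm}\label{unif}
Let $n$ be uniformizing and let all $\BD^1_n$ sets be dual Ramsey. If
$Q\subs\parto\times2^\omega$ is $\BS^1_n$ and
$\forall Y\ceq X\,\exists z\,Q(Y,z)$, then there are $X'\ceq X$ and a
continuous $F$ on $\open{X'}$ such that $Q(Y,F(Y))$ for all $Y\ceq X'$.
\end{lm}

\begin{proof}
A uniformizing function is total on $\open X$, so the sets
$\{Y\ceq X:F(Y)(k)=1\}$ are $\BD^1_n$. Apply Lemmas \ref{complete} and
\ref{cont}.
\end{proof}

\begin{thm}\label{deltasigma}
If $n$ is uniformizing and all $\BD^1_n$ sets are dual Ramsey, then all
$\BS^1_n$ sets are completely dual Ramsey.
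\end{thm}

\begin{proof}
By Lemma~\ref{complete} it suffices to show that a $\BS^1_n$ set $A$
which meets every cube contains a cube. Apply Lemma~\ref{unif} to the
relation ``$Z\ceq Y$ and $Z\in A$'', with $Z$ coded in $2^\omega$. We
get a continuous $F$ on a cube $\open X$ such that
$F(Y)\in A\cap\open Y$ for all $Y\ceq X$. The range of $F$ is an
analytic subset of $A$ which meets every subcube of $\open X$. By
Fact~\ref{CS} it contains one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Theorem~\ref{deltasigma} gives the equivalence of (i), (ii) and (v).
Clause (iii) implies (iv) because comeager sets are non-empty.

\smallskip

(ii)$\Rightarrow$(iii). Fix $a$, and call $R$ \emph{good} if it is dual
Ramsey over $\bfL[a][D^R]$. By Observation~\ref{stable}, the set of good
partitions is downward closed under $\aceq$. Hence it is open, and by
Fact~\ref{almost}(iii) it is dense provided that every $X$ has a good
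coarsening. Suppose that $X$ has none.

Let $Q(Y,w)$ say that $w$ codes a countable ordinal $\xi$ and that $Y$
fails to decide some Borel set coded in $\bfL_\xi[a][D^Y]$. Being a
Borel code, belonging to $D^Y$ and being decided by $Y$ are $\Pi^1_1$
notions. So $Q$ is absolute for transitive models of a sufficiently
large fragment of \ZFC, and is therefore $\Sigma^1_2(a)$. Collapsing a
countable elementary submodel shows that for each $Y\ceq X$ there is
$w$ with $Q(Y,w)$. By Lemma~\ref{unif} and $\BS^1_1$-boundedness, there
are $X'\ceq X$ and $\xi<\omega_1$ such that
\begin{equation}\label{bad}
\text{no $Y\ceq X'$ decides all Borel sets coded in
$\bfL_\xi[a][D^Y]$.}
\end{equation}

We construct a $\aceq$-descending sequence
$\langle R_\eta:\eta\le\xi\rangle$ below $X'$ such that $R_\eta$ decides
all Borel sets coded in $\bfL_\eta[a][D^{R_\eta}]$. At stage $\eta$, let
$R'$ be a lower bound of $X'$ and the earlier terms. By
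Observation~\ref{stable}, $\bfL_\eta[a][D^R]$ is the same countable set
for all $R\aceq R'$. By Facts \ref{CS} and \ref{almost}, some
$R_\eta\aceq R'$ decides all Borel sets coded in it. Finally, for large
$m$ the partition $R_\xi^{(m)}$ contradicts \eqref{bad}.

\smallskip

(iv)$\Rightarrow$(i). Let $A$ be $\Sigma^1_2(a)$. Suppose first that
$\omega_1^{\bfL[b]}<\omega_1$ for all reals $b$. Then dual Mathias
forcing in $\bfL[a]$ has only countably many dense sets in $\bfL[a]$, so
each condition lies in a generic filter. Take a condition with empty
stem which decides whether the generic partition is in $A$. All
coarsenings of a generic partition are generic, so Shoenfield
absoluteness yields a homogeneous cube. (This is the argument of
\cite[Theorem 6.6]{HaLo}, based on \cite[Theorems 5.2 \& 5.5]{CaSi}.)

Otherwise we may assume that $\omega_1^{\bfL[a]}=\omega_1$. Then $A$ is
the union of an increasing sequence
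$\langle A_\alpha:\alpha<\omega_1\rangle$ of Borel sets coded in
$\bfL[a]$. Let $R$ be dual Ramsey over $\bfL[a]$. If some $A_\alpha$
contains a cube, we are done. If not, then for each $\alpha$ there is
$m$ with $\open{R^{(m)}}\cap A_\alpha=\emptyset$. One $m$ works for
cofinally many $\alpha$, and its cube is disjoint from $A$.
\end{proof}

We now explain why genericity cannot be required in (iii). As in
\cite{HaLo}, an ultrafilter of partitions is a maximal subset of
$\parto$ which is closed under refinement and in which any two members
have a common coarsening. For such an $\mathfrak F$, the forcing
$\mathbb M^{\bigstar}_{\mathfrak F}$ consists of the neighbourhoods
$\open{t,Y}$ with $Y\in\mathfrak F$, ordered by inclusion.

\begin{prop}\label{nogeneric}
Fix a real $a$. Let $\mathcal G$ be the set of all $R$ such that, for
$\bfN=\bfL[a][E^R]$, the set $\mathfrak F=E^R\cap\bfN$ is an ultrafilter
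in $\bfN$ and $R$ is $\mathbb M^{\bigstar}_{\mathfrak F}$-generic over
$\bfN$. Then $\mathcal G$ is not dense in the dual Ellentuck topology,
and hence not comeager.
\end{prop}

\begin{proof}
Let $S$ be the set of even numbers, and let $Y_S$ have $S$ and the odd
singletons as its blocks. Suppose that $\mathcal G$ is dense, and pick
$R\in\mathcal G$ with $R\ceq Y_S$. Let $\bfN$ and $\mathfrak F$ be as in
the statement. The forcing is atomless, so $R\notin\bfN$, and we can
choose $z\subs S\setminus\{0\}$ with $2\in z$ and $z\notin\bfN$. Let $X$
arise from $R$ by splitting $z$ off the first block, and pick
$R'\in\mathcal G\cap\open{X\res3,X}$.

Since $R'\aceq R$ and $\mathfrak F$ is maximal in $\bfN$, we have
$E^{R'}\cap\bfN=\mathfrak F$. So $\bfL[a][E^{R'}]=\bfN$, and $R'$ is
$\mathbb M^{\bigstar}_{\mathfrak F}$-generic over $\bfN$. As
$Y_S\in\mathfrak F$, Fact~\ref{almost}(iii) shows that every condition
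has an extension $\open{t,Y}$ with $Y\aceq Y_S$. Only finitely many
blocks of such a $Y$ meet $S$, so after lengthening $t$ the condition
determines the trace of the generic partition on $S$. Thus the trace of
$R'$ on $S$ lies in $\bfN$. But this trace is $\{z,S\setminus z\}$.
\end{proof}

\section{A $\sigma$-CENTERED DUAL LAVER FORCING}\label{sec:laver}

The dual Laver forcing of \cite{HaLo} is built from an ultrafilter of
partitions. We use ultrafilters on words instead.

Let $W_n$ be the free semigroup on $\{0,\dots,n\}$. In $\beta W_n$, a set
$B$ belongs to $p\cdot q$ if and only if $\{w:w^{-1}B\in q\}\in p$, where
$w^{-1}B=\{v:wv\in B\}$. A rigid surjection $h:n+1\to j+1$ acts on words
letter by letter and induces a homomorphism $\beta W_n\to\beta W_j$. For
the algebra of these semigroups see \cite{HiSt}. We need the following
theorem of Carlson, Hindman and Strauss.

\begin{thm}[{\cite[Theorem 2.12]{CaHiSt}}]\label{CHS}
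There are minimal idempotents $p_n\in\beta W_n$ such that $h(p_n)=p_j$
for every rigid surjection $h:n+1\to j+1$.\footnote{Take the alphabet
$\{0\}$ and regard $1,\dots,n$ as variables. In \cite{CaHiSt}, $p_n$ is
minimal in $\beta S_n$, where $S_n$ is the set of words in which all $n$
variables occur, with first occurrences in order. As $S_n$ is a right
ideal of $W_n$, $p_n$ is minimal in $\beta W_n$. The case $j<n-1$
follows from the case $j=n-1$ by composition.}
\end{thm}

The use of one-sided ideals to control first letters in the next lemma
is modelled on \cite{HiMc}.

\begin{lm}\label{system}
There are ultrafilters $e_{n,i}\in\beta W_n$, for $i\le n<\omega$, such
that $e_{n,i}$ concentrates on the words beginning with $i$, and
\begin{enumerate}
\item $h(e_{n,i})=e_{j,h(i)}$ for every rigid surjection
$h:n+1\to j+1$;
\item $e_{n,i}\cdot e_{n,i'}=e_{n,i}$ for all $i,i'\le n$.
\end{enumerate}
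\end{lm}

\begin{proof}
The element $v_{n,i}=\langle i\rangle\cdot p_n$ lies in the smallest
ideal of $\beta W_n$, so $v_{n,i}\cdot\beta W_n\cdot v_{n,i}$ is a
group. Let $e_{n,i}$ be its identity. Since $h(v_{n,i})=v_{j,h(i)}$, the
idempotent $h(e_{n,i})$ lies in the group belonging to $(j,h(i))$. This
gives (i). All $e_{n,i}$ lie in the minimal left ideal
$\beta W_n\cdot p_n$, and an idempotent in a minimal left ideal is a
right identity for that ideal. This gives (ii).
\end{proof}

An {\bf assignment} is a function $B$ which attaches to each finite
rigid word $t$, with $|t|=n$, a set $B(t)\in e_{n,n}$ of words beginning
with $n$. A partition $X=x_0x_1\cdots$ {\bf follows $B$ from $n$} if
$x_k\in B(X[k])$ for all $k\ge n$. It {\bf eventually follows} $B$ if
this holds for some $n$.

The conditions of our forcing are the pairs $\langle t,B\rangle$. To
extend a condition, append finitely many segments allowed by $B$ to $t$,
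and shrink $B$ pointwise. This forcing is $\sigma$-centered. Its
essential feature is that largeness passes to coarsenings:

\begin{lm}\label{hom}
For every assignment $B$ there is an assignment $B^*$ such that, if $X$
follows $B^*$ from $n$, then every $Z\ceq X$ follows $B$ from $n$.
\end{lm}

\begin{proof}
As in the Galvin--Glazer argument, for $|t|=j$ let
\[
C(t)=\{w\in B(t):w^{-1}B(t)\in e_{j,i}\text{ for all }i\le j\}.
\]
By Lemma~\ref{system}(ii), we have $C(t)\in e_{j,j}$, and
$w^{-1}C(t)\in e_{j,i}$ whenever $w\in C(t)$ and $i\le j$.

Let $|u|=k$, and let $h:k+1\to j+1$ be a rigid surjection. Write
$h(u)=tw$, where $|t|=j$ and $w$ is either empty or a segment beginning
with $j$. If $w$ is empty, then $h(k)=j$. So if $w$ is empty or belongs
to $C(t)$, Lemma~\ref{system}(i) shows that
\[
\{x\in W_k:w\,h(x)\in C(t)\}\in e_{k,k}.
\]
Let $B^*(u)$ consist of the words beginning with $k$ which lie in all of
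these finitely many sets.

Suppose that $X$ follows $B^*$ from $n$, that $Z=g\circ X$, and that
$j\ge n$. Let $k_0<k_1$ be the first positions at which $g$ takes the
values $j$ and $j+1$. Then $k_0\ge j\ge n$ and $Z[j]=g(X[k_0])$, and the
$j$th segment of $Z$ is $g(x_{k_0})\cdots g(x_{k_1-1})$. Using
$h=g\res(k+1)$, we see by induction on $k\in[k_0,k_1)$ that
$g(x_{k_0})\cdots g(x_k)\in C(Z[j])$. Hence the $j$th segment of $Z$
lies in $B(Z[j])$.
\end{proof}

The dichotomy at the start of the next proof is the Borel case of the
Ultra-Ellentuck theorem (\emph{cf.}~\cite[Chapter 7]{To}).

\begin{lm}\label{avoid}
If a Borel set $A$ contains no neighbourhood, then there is an
assignment $B$ such that no member of $A$ eventually follows $B$.
\end{lm}

\begin{proof}
Fix $t$ with $|t|=n$ and consider the following game. In round $k\ge n$,
player~I plays a set in $e_{k,k}$ of words beginning with $k$, and
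player~II picks $x_k$ from it. Player~II wins if
$tx_nx_{n+1}\cdots\in A$. The game is Borel, hence determined
\cite[20.5]{Ke}.

Suppose that II has a winning strategy. In any position, the set of its
possible replies meets every member of $e_{k,k}$ and so belongs to
$e_{k,k}$. Choosing for each reply a move of I which produces it, we
obtain an assignment $B'$ such that $A$ contains every $Z$ with $Z[n]=t$
which follows $B'$ from $n$. Let $X$ with $X[n]=t$ follow $(B')^*$ from
$n$. By Lemma~\ref{hom} we have $\open{t^*,X}\subs A$, a contradiction.

So I has a winning strategy. It yields an assignment $B_t$ such that no
$Z\in A$ with $Z[n]=t$ follows $B_t$ from $n$. Let $B(u)$ be the
intersection of the finitely many sets $B_t(u)$ with $t\seg u$. If $Z$
follows $B$ from $n$, then it follows $B_{Z[n]}$ from $n$, and so
$Z\notin A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MA}]
Let $A=\bigcup_{\alpha<\kappa}A_\alpha$, where $\kappa<\mathfrak p$ and
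each $A_\alpha$ is Borel. By Fact~\ref{CS} it is enough to show that
every neighbourhood $\open{s,X}$ contains a neighbourhood homogeneous
for $A$. We may assume that no $A_\alpha\cap\open{s,X}$ contains a
neighbourhood.

Write $s=h\circ(X\res\dom s)$. The map $g\mapsto g\circ X$ takes
neighbourhoods to neighbourhoods. Hence the Borel set
$A'_\alpha=\{g\in\parto:h\seg g,\ g\circ X\in A_\alpha\}$ contains no
neighbourhood. Let $B_\alpha$ be given for it by Lemma~\ref{avoid}.

By Bell's theorem \cite{Be}, Martin's Axiom holds for $\sigma$-centered
forcings and fewer than $\mathfrak p$ dense sets. Applied to our
forcing, it gives a partition $R$ extending $h$ which eventually follows
every $B_\alpha^*$. By Lemma~\ref{hom}, no coarsening of $R$ belongs to
any $A'_\alpha$. So the image of $\open{h,R}$ is a neighbourhood inside
$\open{s,X}$ and disjoint from $A$.

The second assertion follows because every $\BS^1_2$ set is a union of
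$\aleph_1$ Borel sets.
\end{proof}

\section{THE DUAL RAMSEY PROPERTY IN THE MATHIAS MODEL}\label{sec:mathias}

Let $\langle\PP_\beta:\beta\le\omega_2\rangle$ be the countable support
iteration of Mathias forcing over $\bfL$, and let $G$ be
$\PP_{\omega_2}$-generic. We write $G_\beta$ for its restriction to
$\PP_\beta$, put $\V_\beta=\bfL[G_\beta]$, and let $r_\gamma$ be the
Mathias real added to $\V_\gamma$.

Let $T=2^{<\omega}$. A set $S\subs T$ is {\bf thin} if the tree it
generates has only countably many infinite branches. This notion is
absolute. The thin sets form a proper ideal containing the finite sets,
and every infinite subset of $T$ has an infinite thin subset.

Shelah and Spinas \cite{ShSp} studied the Ramsey ultrafilters of the
intermediate models $\V_\beta$ which are diagonalized in $\bfL[G]$. We
need information about arbitrary ultrafilters in arbitrary inner models.

\begin{thm}\label{thin}
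Let $\bfN\subs\bfL[G]$ be an inner model of \ZFC, and let $\cW\in\bfN$
be an ultrafilter on $T$ in the sense of $\bfN$. If some infinite
$K\in\bfL[G]$ is almost contained in every member of $\cW$, then $\cW$
contains a thin set.
\end{thm}

The idea is that otherwise $\cW$ would allow $\bfN$ to recover the
Mathias reals one after another, and finally $K$ itself.

\subsection{Types and rich families}

Mathias conditions are written $\langle s,I\rangle$, with
$\max s<\min I$, and $I$ is called the reservoir. An extension is
{\bf pure} if it has the same stem. We use two standard facts. Every
sentence is decided by a pure extension. Further, given a maximal
antichain, every condition has a pure extension compatible with only
countably many of its members.

Let $\cS_\gamma$ be the set of thin sets in $\V_\gamma$. A
{\bf $\gamma$-type} is an ultrafilter on the algebra
$\mathcal P(T)\cap\V_\gamma$ which contains a member of $\cS_\gamma$. It
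may be principal, and need not belong to $\V_\gamma$.

Let $\gamma\le\beta$, and let $\tau$ be a Mathias name over $\V_\beta$
for a $\gamma$-type. A condition is {\bf free} for $\tau$ if there is no
$S\in\cS_\gamma$ such that some pure extension forces $S\in\tau$.
Freeness passes to pure extensions. By pure decision, if a condition is
free and $S\in\cS_\gamma$, then a pure extension forces $S\notin\tau$.

\begin{lm}\label{base}
In $\V_\beta$, no condition is free for a name $\tau$ of a $\beta$-type.
\end{lm}

\begin{proof}
Suppose that $\langle s,I\rangle$ is free. We first find an infinite
$I'\subs I$ such that $\langle s\cup\{y\},I'\setminus(y+1)\rangle$ is
free for every $y\in I'$.

Let $I_0=I$ and $y_i=\min I_i$. Choose $I_{i+1}\subs I_i\setminus\{y_i\}$
such that $\langle s\cup\{y_i\},I_{i+1}\rangle$ either is free or forces
$S_i\in\tau$ for some thin $S_i$. In the second case we may assume, by
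pure decision, that $S_i$ is a singleton or that all its members extend
the same string of length $i$. Pick $u_i\in S_i$.

Assume that the second case occurs infinitely often. Then there is an
infinite set $J$ of such indices along which $u_i$ converges in
$2^{\le\omega}$. An infinite branch of the tree generated by
$S=\bigcup_{i\in J}S_i$ is either a branch for one of the $S_i$ or the
limit of the $u_i$. So $S$ is thin. But
$\langle s,\{y_i:i\in J\}\rangle$ forces $S\in\tau$, contrary to
freeness. Hence a final segment of $\{y_i:i\in\omega\}$ serves as $I'$.

Now apply this to finitely many stems at a time. The usual fusion gives
$I''\subs I$ such that every extension of $\langle s,I''\rangle$ is
free. This is absurd, since some extension forces a particular thin set
into $\tau$.
\end{proof}

A {\bf rich family of kind} $(\gamma_1,\dots,\gamma_k)$ is a set $\cF$
of tuples $(S_1,\dots,S_k)$ of non-empty sets $S_i\in\cS_{\gamma_i}$
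such that:
\begin{itemize}
\item[($\alpha$)] For all $Z_i\in\cS_{\gamma_i}$ there is
$\vec S\in\cF$ with $S_i\cap Z_i=\emptyset$ for all $i$.
\item[($\beta$)] For all $\vec S\in\cF$ and
$A_i\in\mathcal P(T)\cap\V_{\gamma_i}$ there is $\vec S'\in\cF$ such
that each $S'_i$ is contained in $S_i\cap A_i$ or in $S_i\setminus A_i$.
\end{itemize}
For example, the set of all $k$-tuples of singletons is rich. A tuple
$\vec\tau$ of $\gamma_i$-types is {\bf attached} to $\cF$ if for all
$A_i\in\tau_i$ there is $\vec S\in\cF$ with $S_i\subs A_i$ for all $i$.

\begin{fct}\label{attach}
If $\cF$ is rich and $Z_i\in\cS_{\gamma_i}$, then some $\vec\tau$
attached to $\cF$ satisfies $Z_i\notin\tau_i$ for all $i$.
\end{fct}

\begin{proof}
Take $\vec S$ as in ($\alpha$). The tuples of ultrafilters with
$S_i\in\tau_i$ form a compact subset of a product of Stone spaces. If
none of them is attached to $\cF$, this set is covered by finitely many
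boxes $\vec A^{\,j}$, none of which contains a member of $\cF$
coordinatewise. By ($\beta$) there is $\vec S'\in\cF$ below $\vec S$
such that each $S'_i$ is homogeneous for all the $A^j_i$. Pick a point
in each $S'_i$. The resulting tuple of principal ultrafilters lies in
one of the boxes, and that box contains $\vec S'$, a contradiction.
\end{proof}

\subsection{Coding the Mathias reals}

In $\bfL$, fix a countable $M\prec H(\theta)$ containing the iteration,
with $\theta$ large, and an enumeration of $M$. For $\beta\in M$ let
$M_\beta=M[G_\beta]$. For $\gamma\in M\cap\omega_2$ we shall construct
functions $\pi_\gamma:T\to[\omega]^{<\omega}$ in $\V_\gamma$. A set
$S\subs T$ is {\bf $(\gamma,m)$-correct} if
$\pi_\gamma(u)\cap m=r_\gamma\cap m$ for all $u\in S$. The property to
be preserved is:

\medskip\noindent
$\Hyp(\beta)$: If $m\in\omega$ and $\cF\in M_\beta$ is rich of kind
$(\gamma_1,\dots,\gamma_k)$, with all $\gamma_i\in M\cap\beta$, then
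there is $\vec S\in\cF\cap M_\beta$ such that each $S_i$ is
$(\gamma_i,m)$-correct.

\begin{lm}\label{step}
Let $\beta\in M\cap\omega_2$. Work in $\V_\beta$, and assume that
$G_\beta$ is $M$-generic and that $\Hyp(\beta)$ holds. For every Mathias
condition $\langle s_0,I_0\rangle\in M_\beta$ there are a function
$\pi_\beta$ and an $M_\beta$-generic pure extension which forces
$\Hyp(\beta+1)$.
\end{lm}

\begin{proof}
A \emph{task} is a tuple $(s,\tau,\gamma,m)$, where
$\gamma\in M\cap\beta$ and $\tau\in M_\beta$ is a name for a
$\gamma$-type. It is \emph{free at} $I$ if $\langle s,I\rangle$ is free
for $\tau$. It is \emph{solved at} $I$ if $\langle s,I\rangle$ forces
$S\in\tau$ for some $(\gamma,m)$-correct $S\in\cS_\gamma\cap M_\beta$.
It is \emph{settled} if it is free or solved. These properties persist
when $I$ is shrunk.

\medskip\noindent
{\bf Claim.} Let $\gamma_1,\dots,\gamma_k\in M\cap\beta$ and
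$m\in\omega$. Let $\cC\in M_\beta$ be a set of configurations
$(I,(s_i,\tau_i)_{i\le k})$, where $\langle s_i,I\rangle$ is a condition
and $\tau_i$ is a name for a $\gamma_i$-type. Assume that $\cC$ is
closed under shrinking $I$, and that for all $Z_i\in\cS_{\gamma_i}$
there is a configuration in $\cC$ with
$\langle s_i,I\rangle\Vdash Z_i\notin\tau_i$ for all $i$. Then for some
configuration in $\cC\cap M_\beta$, all tasks $(s_i,\tau_i,\gamma_i,m)$
are settled at $I$.

\medskip

To prove the Claim, for $J\subs\{1,\dots,k\}$ let $\cF_J$ be the set of
tuples $(S_i)_{i\in J}$, with $S_i\in\cS_{\gamma_i}$, for which some
configuration in $\cC$ satisfies
\[
\langle s_i,I\rangle\Vdash S_i\in\tau_i\quad(i\in J),\qquad
\langle s_i,I\rangle\text{ is free for }\tau_i\quad(i\notin J).
\]
Each $\cF_J$ lies in $M_\beta$ and satisfies ($\beta$), by pure
decision.

Suppose that no $\cF_J$ satisfies ($\alpha$). Taking finite unions, we
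find $Z_1,\dots,Z_k$ which witness this for all $J$ at once. Choose a
configuration forcing $Z_i\notin\tau_i$ for all $i$. Shrink $I$ until
each $\langle s_i,I\rangle$ is free or forces some
$S_i\in\cS_{\gamma_i}$ into $\tau_i$, and let $J$ be the set of indices
of the second sort. Then $(S_i\setminus Z_i)_{i\in J}\in\cF_J$, a
contradiction.

So some $\cF_J$ is rich. By $\Hyp(\beta)$ it has a member in $M_\beta$
whose coordinates are correct (for $J=\emptyset$ there is nothing to
check). By elementarity, a configuration witnessing this can be found in
$M_\beta$. The Claim is proved.

\medskip

We construct $y_0<y_1<\cdots$ in $I_0$. At stage $n$, the \emph{current
stems} are the sets $s_0\cup s$ with $s\subs\{y_0,\dots,y_{n-1}\}$. We
maintain:
\begin{itemize}
\item a reservoir $I\in M_\beta$ above the current stems, initially
$I_0$;
\item a thin set $Z\in M_\beta$, initially empty, which is the part of
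$T$ on which $\pi_\beta$ has been defined;
\item a finite list of tasks with current stems, all settled at $I$.
\end{itemize}
Enumerate the maximal antichains in $M_\beta$. Enumerate also the pairs
$(\dot\cF,m)$ such that $\dot\cF\in M_\beta$ is forced to be a rich
family of a specified kind, made up of ordinals in $M\cap(\beta+1)$.
Stage $n$ has three steps.

\smallskip

\emph{Step 1.} Shrink $I$ in $M_\beta$ so that, for every current stem
$s$, the condition $\langle s,I\rangle$ is compatible with only
countably many members of the $n$th antichain. These members lie in
$M_\beta$.

\smallskip

\emph{Step 2.} Let $(\dot\cF,m)$ be the $n$th pair, of kind
$(\gamma_1,\dots,\gamma_k)$. Remove the numbers below $m$ from $I$, and
treat each current stem $s$ in turn as follows.

Consider the tuples of names $\vec\tau$ which are forced to be attached
to $\dot\cF$ and to satisfy $Z\notin\tau_i$ whenever $\gamma_i=\beta$.
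Let $\cC$ consist of the configurations
$(I',(s,\tau_i)_{\gamma_i<\beta})$ which come from such tuples, with
$I'\subs I$. By Fact~\ref{attach} in the extension and the maximal
principle, the Claim applies. So we can choose such a $\vec\tau$ in
$M_\beta$ and shrink $I$ in $M_\beta$ in such a way that the tasks
$(s,\tau_i,\gamma_i,m)$ with $\gamma_i<\beta$ are settled. Add them to
the list.

For the indices with $\gamma_i=\beta$, use Lemma~\ref{base} in $M_\beta$
to shrink $I$ further, so that $\langle s,I\rangle\Vdash S_i\in\tau_i$
for thin sets $S_i\in M_\beta$. Since $Z\notin\tau_i$ is forced, we may
take these sets to be disjoint from $Z$. Define $\pi_\beta(u)=s$ on
their union, and add that union to $Z$.

\smallskip

\emph{Step 3.} Let $(s_i,\tau_i,\gamma_i,m_i)$, for $i\le k$, be the
free tasks on the list. If there are none, let $y_n=\min I$ and remove
it from $I$. Otherwise let $\cC$ consist of all
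$(I',(s_i\cup\{y\},\tau_i)_{i\le k})$ with $y\in I$ and
$I'\subs I\setminus(y+1)$.

Given $Z_i\in\cS_{\gamma_i}$, freeness yields $I''\subs I$ with
$\langle s_i,I''\rangle\Vdash Z_i\notin\tau_i$ for all $i$. Taking
$y=\min I''$ shows that the Claim applies. We use it with $m=\max m_i$
to obtain $y_n$ and a new reservoir, at which all tasks
$(s_i\cup\{y_n\},\tau_i,\gamma_i,m_i)$ are settled. Add them to the
list.

\smallskip

At the end, give $\pi_\beta$ the value $\emptyset$ wherever it is still
undefined. Let $r$ be a Mathias real over $\V_\beta$ satisfying
$\langle s_0,\{y_n:n\in\omega\}\rangle$. At every moment of the
construction, $r$ satisfies $\langle s,I\rangle$ for the reservoir $I$
and one current stem $s$. By Step~1, our condition is $M_\beta$-generic.

Let $\cF\in M_{\beta+1}$ be rich, with kind in $M\cap(\beta+1)$, and let
$m\in\omega$. By mixing with the family of tuples of singletons, we see
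that $\cF$ has a name $\dot\cF$ such that $(\dot\cF,m)$ was treated at
some stage. Let $s$ be the current stem of $r$ at that stage, and let
$\vec\tau$ be the tuple chosen for $s$. We check that the value of each
$\tau_i$ contains a $(\gamma_i,m)$-correct set from $M_\beta$.

If $\gamma_i=\beta$, then $S_i$ is such a set, because
$r\cap m=s\cap m$. Suppose that $\gamma_i<\beta$, and let
$s=s^0\subset s^1\subset\cdots$ be the successive initial segments of
$r$. Whenever $(s^j,\tau_i,\gamma_i,m)$ is on the list and free, Step~3
later adds $(s^{j+1},\tau_i,\gamma_i,m)$. Now some condition
$\langle s^j,I^*\rangle$ satisfied by $r$ forces a particular member of
$\cS_{\gamma_i}$ into $\tau_i$. The set $I^*$ has infinite intersection
with every reservoir of the construction, so the task with stem $s^j$
cannot be free. Hence one of these tasks is solved, by a condition which
$r$ satisfies. This gives the required set.

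Since the value of $\vec\tau$ is attached to $\cF$, some member of $\cF$
lies coordinatewise inside these correct sets. By elementarity there is
one in $M_{\beta+1}$.
\end{proof}

The limit step follows the proof that properness is preserved, in the
way familiar from Dow's preservation of $\omega$-hitting families
\cite{Do}. We regard subsets of $M$ as reals.

\begin{lm}\label{iteration}
For every $p\in\PP_{\omega_2}\cap M$ there are in $\bfL$ an $M$-generic
condition $q\le p$ and a sequence of codes for Borel functions
$\langle f_\gamma:\gamma\in M\cap\omega_2\rangle$ such that $q$ forces
$\Hyp(\omega_2)$ for the functions $\pi_\gamma=f_\gamma(G_\gamma\cap M)$.
\end{lm}

\begin{proof}
We prove the following by induction on $\beta\in M\cap(\omega_2+1)$.

\begin{quote}
Let $\delta\in M\cap\beta$, and let $q\in\PP_\delta$ be $M$-generic and
force $\Hyp(\delta)$ for given names $\dot\pi_\gamma$, where
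$\gamma\in M\cap\delta$. Suppose that $q$ forces
$\dot p\in\PP_\beta\cap M$ and $\dot p\res\delta\in G_\delta$. Then
there are names $\dot\pi_\gamma$ for $\gamma\in M\cap[\delta,\beta)$ and
an $M$-generic $q^+\in\PP_\beta$, with $q^+\res\delta=q$, which forces
$\dot p\in G_\beta$ and $\Hyp(\beta)$.
\end{quote}

The successor case follows from the induction hypothesis and
Lemma~\ref{step}. Let $\beta$ be a limit, and let
$\delta=\delta_0<\delta_1<\cdots$ be cofinal in $M\cap\beta$. Enumerate
the dense open subsets of $\PP_\beta$ in $M$. Enumerate also the pairs
$(\dot\cF_n,m_n)$ in $M$ such that $\dot\cF_n$ is a $\PP_\beta$-name
forced to be rich of a specified kind below $\beta$. Inserting idle
steps, we arrange that the kind of $\dot\cF_n$ lies below $\delta_n$.

Start with $q_0=q$ and $\dot p_0=\dot p$. Suppose that
$q_n\in\PP_{\delta_n}$ is $M$-generic and forces $\Hyp(\delta_n)$,
$\dot p_n\in M$ and $\dot p_n\res\delta_n\in G_{\delta_n}$. Work in
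$\V_{\delta_n}$ below $q_n$, and let
\[
\cF'=\{\vec S:\text{some $p'\le p_n$ in $\PP_\beta/G_{\delta_n}$ forces
$\vec S\in\dot\cF_n$}\}.
\]
The members of $\dot\cF_n$ are forced to lie in $\V_{\delta_n}$, so they
can be decided by extending any condition. Hence $\cF'$ inherits
($\alpha$) and ($\beta$). Also $\cF'\in M_{\delta_n}$. By
$\Hyp(\delta_n)$ it has a member in $M_{\delta_n}$ whose coordinates are
correct for $m_n$. By elementarity and the $M$-genericity of $q_n$,
there is a witnessing $p'\in M$. Extend it to $p_{n+1}\in M$ in the
$n$th dense set, with $p_{n+1}\res\delta_n\in G_{\delta_n}$.

Apply the induction hypothesis to $q_n$ and
$\dot p_{n+1}\res\delta_{n+1}$ to obtain $q_{n+1}$ and the next names
$\dot\pi_\gamma$. As in \cite[Lemma 31.17]{Je}, the condition
$q^+=\bigcup_nq_n$ forces every $\dot p_n$ into $G_\beta$. So it is
$M$-generic and forces $\Hyp(\beta)$. This completes the induction. We
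apply it with $\delta=0$, for which $\Hyp(\delta)$ is vacuous.

It remains to see how $\pi_\gamma$ depends on $G$. The cofinal sequences
and the enumerations of names are fixed in $\bfL$. Every other choice
made here or in Lemma~\ref{step} picks an element of some $M_\eta$,
subject to requirements which involve only truth in $M_\eta$ and
correctness for earlier functions. We always take the element with the
first suitable name in the enumeration of $M$. Truth in $M_\eta$ can be
read off from $G_\eta\cap M$ and the restriction of the forcing relation
to $M$, which is a real in $\bfL$. By induction, all these choices are
Borel functions of the relevant $G_\eta\cap M$, with codes in $\bfL$. In
particular, this is so for $\pi_\gamma$, with $\eta=\gamma$.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{thin}]
By density, there are $M$ containing a name for $K$, and $q\in G$ and
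$\langle f_\gamma\rangle$ as in Lemma~\ref{iteration}. Suppose that
$\cW$ contains no thin set. Then
\begin{equation}\label{ad}
\text{$K\cap S$ is finite for every thin $S\in\bfN$.}
\end{equation}

A condition $p\in\PP_\gamma\cap M$ lies in $G_\gamma$ if and only if
$r_\delta$ satisfies the value of $p(\delta)$ for every $\delta$ in the
support of $p$. This support is contained in $M$, and the value of
$p(\delta)$ is determined by $G_\delta\cap M$. So $G_\gamma\cap M$ is
computed from $\langle r_\delta:\delta\in M\cap\gamma\rangle$ by an
absolute recursion with parameters in $\bfL$.

In $\bfN$, define reals $r'_\gamma$ by recursion on
$\gamma\in M\cap\omega_2$. Let $g_\gamma$ be the result of applying this
computation to $\langle r'_\delta:\delta\in M\cap\gamma\rangle$, and put
\[
r'_\gamma=\big\{i:\{u\in T:i\in f_\gamma(g_\gamma)(u)\}\in\cW\big\}.
\]
We show by induction that $r'_\gamma=r_\gamma$. By the induction
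hypothesis, $g_\gamma=G_\gamma\cap M$. Hence
$f_\gamma(g_\gamma)=\pi_\gamma$, and every subset of $T$ in $M_\gamma$
belongs to $\bfN$.

Let $K'$ be a cofinite subset of $K$. If $K'$ were contained in a member
of $\cS_\gamma$, then by elementarity it would be contained in one from
$M[G]$. As $q$ is $M$-generic, $M[G]\cap\cS_\gamma\subs M_\gamma$, and
this contradicts \eqref{ad}. Therefore the singletons of members of $K'$
form a rich family of kind $(\gamma)$ in $M[G]$.

By $\Hyp(\omega_2)$, for every $m$ there are infinitely many $u\in K$
with $\pi_\gamma(u)\cap m=r_\gamma\cap m$. On the other hand, $K$ is
almost contained in each member of $\cW$, so
$\pi_\gamma(u)\cap m=r'_\gamma\cap m$ for all but finitely many
$u\in K$. Thus $r'_\gamma=r_\gamma$.

It follows that $G\cap M\in\bfN$, and hence $K\in\bfN$. But then $K$ has
an infinite thin subset in $\bfN$, contrary to \eqref{ad}.
\end{proof}

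\begin{proof}[Proof of Theorem~\ref{sep}]
It is well known that $\mathfrak h=\aleph_2$ in $\bfL[G]$, and that
therefore all $\BS^1_2$ sets are Ramsey there
(\emph{cf.}~\cite{ShSp} and \cite[\S5]{HaLo}). Suppose that all
$\BD^1_2$ sets are dual Ramsey in $\bfL[G]$. By Theorem~\ref{main}, some
$R$ is dual Ramsey over $\bfN=\bfL[D^R]$.

For every partition $Y$, the word $Y[2]$ belongs to $T$. Let
\[
\cW=\{S\in\mathcal P(T)\cap\bfN:
\exists m\,\forall Y\ceq R^{(m)}\ (Y[2]\in S)\}.
\]
For $S\in\bfN$, the set $\{Y:Y[2]\in S\}$ has a canonical Borel code in
$\bfN$, and $S\in\cW$ exactly when this code lies in $D^R$. So
$\cW\in\bfN$, and $\cW$ is an ultrafilter there because $R$ decides all
these sets. The infinite set $K=\{R^{(m)}[2]:m\in\omega\}$ is almost
contained in every member of $\cW$.

By Theorem~\ref{thin}, some $S\in\cW$ is thin. Let $m$ witness that
$S\in\cW$. Given $f\in2^\omega$ beginning with $01$ and $k\ge2$, put
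$g=(f\res k)^\frown\langle2,3,4,\dots\rangle$. Then
$(g\circ R^{(m)})[2]$ belongs to $S$, and it is an initial segment of
$f\circ R^{(m)}$ of length at least $k$. So the continuum many reals
$f\circ R^{(m)}$ are all branches of the tree generated by $S$. This is
a contradiction.
\end{proof}

\end{document}
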